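# STABILITY OF PERIODIC WAVES OF THE NLS WITH SATURATION BY THE QUADRATURES METHOD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sign-changing periodic waves of the nonlinear Schrödinger equation with saturation. One explicit inequality between quadratures is proved to be necessary and sufficient for their spectral stability on the whole line. Every wave with $S\max|q|^2\ge 2+2\sqrt2$ is proved to be stable, whatever its period. This constant cannot be lowered.

## 1. Introduction

The nonlinear Schrödinger equation (NLS) describes wave envelopes in optics, plasmas and fluids. In many optical media the nonlinear response saturates, and the standard model is

$$iq_t+\frac12q_{xx}+\frac{q|q|^2}{1+S|q|^2}=0,\qquad S>0.\tag1$$

Levko [1] applied the quadratures method to (1). He obtained the existence condition for the soliton and divided the stationary solutions into three classes: solitons, periodic waves of one sign, and sign-changing periodic waves (cn waves). Their stability was not considered there.

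In the integrable case $S=0$ all cn waves are unstable [2, 3]. Kartashov et al. [4, 5] found numerically that saturation stabilizes them above a critical power. The rigorous theory for non-integrable NLS treats perturbations with the period of the wave [6, 7] and the spectrum near the origin [7, 8]. The latter gives only necessary conditions for stability on the line, since eigenvalues may also collide away from the origin. We know of no published proof of the stabilization for (1).

In the present work such collisions are excluded by a positivity property of the monodromy matrix. This gives an exact criterion for every cn wave, a proof of the stabilization, and its sharp intensity threshold.

## 2. Description of the model

The change $q\to S^{-1/2}q$, $t\to St$, $x\to\sqrt{S/2}\,x$ turns (1) into

$$iq_t+q_{xx}+g(|q|^2)q=0,\qquad g(\rho)=\frac{\rho}{1+\rho}.\tag2$$

Until Section 4, $g$ may be any smooth function on $[0,\infty)$ with $g(0)=0$, $g'>0$ and $g''\le0$. Put $G(\rho)=\int_0^\rho g$. A real profile in $q=f(x)e^{i\omega t}$ satisfies

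$$f''=(\omega-g(f^2))f,\qquad f'^2=E+\omega f^2-G(f^2).\tag3$$

We place the maximum at $x=0$ and write $I=f(0)^2$. In the original units $I=S\max|q|^2$. The cn waves are the solutions with $E=G(I)-\omega I>0$.

Let $\ell$ be the first positive zero of $f$, so that the period is $4\ell$. On $[0,\ell]$ put $f=\sqrt I\sin\theta$ and $s=\sin^2\theta$. Then

$$f'^2=I(1-s)p(s),\qquad dx=-p^{-1/2}d\theta,\qquad p(s)=\int_0^1g\big(I(1-\tau+\tau s)\big)d\tau-\omega.\tag4$$

The function $p$ is increasing and concave, and $p(0)=E/I>0$. At fixed $I$, the length $\ell$ grows from $0$ to $\infty$ as $\omega$ grows from $-\infty$ to $G(I)/I$. So there is exactly one cn wave for each peak intensity and each period.

Perturbations proportional to $e^{\lambda t}$, $\lambda=i\nu$, lead to

$$\mathbb LU=0,\qquad \mathbb L=\begin{pmatrix}L_+&\nu\\ \nu&L_-\end{pmatrix},\qquad L_\pm=-\partial_x^2+V_\pm,\tag5$$

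where $U=(v,w)$, $V_-=\omega-g(f^2)$ and $V_+=V_--2f^2g'(f^2)$. The spectrum in $L^2(\mathbb R)$ consists of those $\lambda$ for which (5) has a Bloch solution $U(x+2\ell)=e^{i\xi}U(x)$, $0\le\xi\le\pi$. The wave is called *stable* if all these $\lambda$ are imaginary, that is, if always $z=\nu^2\ge0$.

The waves with $E<0$ are unstable by a standard argument (cf. [9]). For small $\xi>0$ the operator $L_-$ is positive, while $L_+$ has a negative eigenvalue, so $L_-L_+$ has a negative eigenvalue. It remains to treat the cn waves.

Introduce

$$\chi(s)=\frac{g(I)-g(Is)}{1-s},\qquad \langle\varphi\rangle=\int_0^{\pi/2}\varphi\,p^{-3/2}d\theta,$$

and the quadratures

$$\begin{gathered}\ell=\langle p\rangle,\qquad n=\langle sp\rangle,\qquad k=\langle(1-s)p_s\rangle,\\ A=\langle2(1-s)p_s-\chi\rangle,\qquad B=\langle s\chi\rangle,\qquad C=\langle s(2p-s\chi)\rangle.\end{gathered}\tag6$$

Finally, put

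$$\eta_\pm=\frac{\ell\pm\sqrt{\ell^2+nk}}{k},\qquad M=A\eta_+^2-2B\eta_++C.\tag7$$

**Theorem 1.** *For every $g$ as above, a cn wave is stable if and only if $M\ge0$.*

**Theorem 2.** *Let $g(\rho)=\rho/(1+\rho)$ and $I_*=2+2\sqrt2$.*

*(a) Every cn wave with $I\ge I_*$ is stable.*

*(b) For each $I<I_*$, the waves of sufficiently small period are unstable and those of sufficiently large period are stable.*

*(c) For each fixed period, the waves with sufficiently small $I$ are unstable.*

As a check, take $g(\rho)=\rho$. Then $M=\langle s\rangle\,(2p(0)-2I\eta_+-I\eta_+^2)$ and $\eta_+>2\ell/k>4p(0)/I$. Hence $M<0$, in agreement with [2, 3].

## 3. Stability criterion

### 3.1. Variation of the quadratures

Put $p_1=p(1)$, $r=I\,\partial p/\partial I$, $R=\langle r\rangle$, $m_0=\langle1\rangle$ and $m_1=\langle s\rangle$.

The function $\gamma(\tau)=Ig'(I(1-\tau+\tau s))$ is positive and nondecreasing. We have $\chi=\int_0^1\gamma\,d\tau$, $p_s=\int_0^1\tau\gamma\,d\tau$ and $((1-s)p)_s=\omega-g(Is)$. Hence

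$$r=\chi-(1-s)p_s>0,\qquad 2p_s\ge\chi>0,\qquad p_1=p+r-s\chi.\tag8$$

Concavity gives $p>sp_s$, so $2p>s\chi$. Thus $B,C,k,R>0$, $A=k-R$ and $A+B\ge0$.

Integrating the derivative of $p^{-1/2}\sin\theta\cos\theta$ gives $\ell-2n=\langle s(1-s)p_s\rangle$. Together with (8) this yields

$$d:=p_1m_0-R=\ell-B=2n-\langle sr\rangle,\qquad d+p_1m_1=C+n.\tag9$$

Let $N=\int_0^\ell f^2dx=In$. Vary the wave by $\delta\omega=-\alpha$, $\delta I=\varepsilon I$. Then $\delta p=\alpha+r\varepsilon$, and

$$X:=-2\delta\ell=m_0\alpha+R\varepsilon,\qquad Y:=\frac{2\delta N}I=-m_1\alpha+d\varepsilon,\qquad \delta E=I(\alpha+p_1\varepsilon).\tag{10}$$

The determinant of $(\alpha,\varepsilon)\mapsto(X,Y)$ is $\Delta=(m_0-m_1)(C+n)+p_1m_1^2>0$. Solving for $\alpha$ and $\varepsilon$, we get

$$-\tfrac12(\delta\ell\,\delta E+\delta N\,\delta\omega)=\frac I{4\Delta}\mathcal P,\qquad \mathcal P=(C+n)X^2+2dXY-RY^2.\tag{11}$$

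We also need the form $\mathcal Q=-nX^2-2\ell XY+kY^2$. Both forms have negative determinant, and $\mathcal P+\mathcal Q=CX^2-2BXY+AY^2$.

The null directions of $\mathcal Q$ are $(1,\eta_\pm)$, and $-\frac12<\eta_-<0$. Since $A\ge-B$,

$$\mathcal P(1,\eta_+)=M,\qquad \mathcal P(1,\eta_-)\ge B|\eta_-|(2-|\eta_-|)+C>0.\tag{12}$$

In the basis $(1,\eta_\pm)$ one sees that the discriminant of the quadratic polynomial $\kappa\mapsto\det(\kappa\mathcal P+\mathcal Q)$ is a positive multiple of $\mathcal P(1,\eta_+)\mathcal P(1,\eta_-)$. So it has the sign of $M$.

Consider now the variation with $\delta E=0$ and $\varepsilon>0$. It has $\delta\omega>0$ and $Y=(C+n)\varepsilon>0$, so $\mathcal P<0$ by (11). If $M\ge0$, the concave function $\mathcal P(1,\eta)$ is nonnegative on $[\eta_-,\eta_+]$. Hence either $X\le0$ or $Y/X>\eta_+>2\ell/k$. In both cases

$$\frac kI\,\delta N+(\ell-x)\,\delta\ell>0\qquad(0\le x\le\ell,\ \ \delta E=0,\ \ M\ge0).\tag{13}$$

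### 3.2. The monodromy matrix

Denote by ND, DN and DD the Neumann (N) and Dirichlet (D) conditions at $0$ and at $\ell$, in this order.

The positive solutions $f$ and $-f'$ show that $L_-\ge0$ under ND and $L_+\ge0$ under DN, with simple kernels. Since $V_+<V_-$ on $[0,\ell)$, we have $L_->0$ under DN, and $L_+$ has a negative ND eigenvalue. Both operators are positive under DD. By interlacing, the second ND eigenvalue of $L_+$ is positive.

For a variation with $\delta\ell=0$, the function $\delta f$ satisfies ND and $L_+\delta f=-\delta\omega\,f$. Also $\delta N\,\delta\omega>0$ by (11). Therefore, under ND,

$$(L_+^{-1}f,f)=-\frac{\delta N}{2\,\delta\omega}<0.\tag{14}$$

As in [10], it follows that $L_+>0$ on the ND functions orthogonal to $f$.

The ND and DN problems together form the antiperiodic problem $\xi=\pi$. The band functions of a Hill operator are strictly monotone [11]. Hence **for $0\le\xi<\pi$ each of $L_\pm$ is invertible and has exactly one negative eigenvalue.**

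An ND or DN solution of (5) with $\nu\ne0$ satisfies $\bar\nu(L_+v,v)=\nu(L_-w,w)$. In the ND case $v\perp f$. In both cases the two quadratic forms are nonnegative and one is positive, so $\nu$ is real.

Let $\Phi,\Psi$ be the $2\times2$ matrix solutions of (5) with $\Phi(0)=\Psi'(0)=1$ and $\Phi'(0)=\Psi(0)=0$. Below they are taken at $x=\ell$. The coefficient matrix of (5) is symmetric, so

$$\Xi=\begin{pmatrix}\Phi&\Psi\\ \Phi'&\Psi'\end{pmatrix}\quad\text{has the inverse}\quad\begin{pmatrix}\Psi'^T&-\Psi^T\\-\Phi'^T&\Phi^T\end{pmatrix}.$$

The coefficients are also even, so the monodromy matrix is similar to $\Pi=\Sigma\Xi^{-1}\Sigma\Xi$, where $\Sigma=\mathrm{diag}(1,1,-1,-1)$. We have $\Pi^{-1}=\Sigma\Pi\Sigma$ and

$$\Pi+\Pi^{-1}=\mathrm{diag}(4\Gamma-2,\ 4\Gamma^T-2),\qquad \Gamma=\Psi'^T\Phi.$$

Thus a Bloch solution exists exactly when

$$F(y,z):=y^2-T(z)y+D(z)=0,\qquad y=\cos^2\frac\xi2,\quad T=\operatorname{tr}\Gamma,\quad D=\det\Gamma.\tag{15}$$

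A reduction of this kind underlies the computations in [5].

The functions $T$ and $D$ are even in $\nu$, so they are entire in $z$, of order at most $1/4$. The zeros of $D=\det\Phi\,\det\Psi'$ are the ND and DN eigenvalues. Hence its nonzero zeros $\beta_1\le\beta_2\le\dots$ are positive.

### 3.3. Small $z$

For $z>0$, let $\operatorname{ind}(y,z)$ be the number of negative eigenvalues of $\mathbb L$ under the Bloch conditions, with $\nu=\sqrt z$. Such counts are a standard tool [12]. This number is constant on connected sets where $F\ne0$.

First impose Dirichlet conditions at $\pm\ell$. At $\nu=0$ the operator $\mathbb L$ has one negative eigenvalue and the simple kernel spanned by $(0,f)$. For small $\nu$ the zero eigenvalue moves to $-z(L_+^{-1}f,f)/\|f\|^2+O(z^2)$, which is positive by (14).

Every function in the Bloch form domain is the sum of a function vanishing at $\pm\ell$ and a solution of (5) with $U(\pm\ell)=e^{\pm i\xi/2}U_0$. These two parts are orthogonal for the form of $\mathbb L$. On the second part the form equals $2U_0^*\Lambda U_0$, where

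$$\Lambda=y\Lambda_e+(1-y)\Lambda_o,\qquad \Lambda_e=\Phi'\Phi^{-1},\qquad \Lambda_o=\Psi'\Psi^{-1}.$$

The matrices $\Lambda_e,\Lambda_o$ are symmetric, and $(\Lambda_o-\Lambda_e)^{-1}\Lambda_o=\Phi\Psi'^T$ is similar to $\Gamma$. So for small $z>0$,

$$\operatorname{ind}(y,z)=1+\operatorname{ind}\Lambda,\qquad \det\Lambda=\det(\Lambda_o-\Lambda_e)\,F(y,z).\tag{16}$$

Put $\mu=\sqrt E=-f'(\ell)$. We compute these forms in the coordinates $U_0=(\mu\,\delta\ell,\ \nu\,\delta N/2\mu)$, with $\delta\ell,\delta N$ related to $X,Y$ by (10).

*Even solutions.* Write $U=(v,u/\nu)$, so that

$$v''=V_+v+u,\qquad u''=V_-u+zv.\tag{17}$$

At $z=0$ the even solutions are $(\delta f,\ \delta\omega f)$. Green's formula gives $\mu u(\ell)=z\int_0^\ell fv$. Up to $O(z)$, the values at $\ell$ are

$$v=\mu\,\delta\ell,\qquad \frac uz=\frac{\delta N}{2\mu},\qquad v'=-\frac{\delta E}{2\mu},\qquad u'=-\mu\,\delta\omega.$$

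Hence the form $vv'+uu'/z$ of $\Lambda_e$ equals (11) up to $O(z)$.

*Odd solutions.* Write $U=(\hat v,\nu\hat w)$, so that

$$\hat v''=V_+\hat v+z\hat w,\qquad \hat w''=V_-\hat w+\hat v.\tag{18}$$

By (4) and an integration by parts, the odd solution of $L_-h=0$ is

$$h=f\int_0^x\frac{dx}{f^2}=I^{-1/2}\Big[p^{-1/2}\cos\theta-\sin\theta\int_\theta^{\pi/2}(1-s)p_sp^{-3/2}d\theta\Big].$$

Thus $h(\ell)=1/\mu$ and $h'(\ell)=\mu k/I$. At $z=0$ the solution with the prescribed boundary values is $\hat v=-\delta\ell\,f'$, $\hat w=\frac12(\delta N\,h-\delta\ell\,xf)$. Green's formula gives $\mu\hat v'(\ell)=-z\int_0^\ell f'\hat w$. To leading order,

$$\hat v'(\ell)=\frac z{4\mu}(\ell\,\delta N-N\,\delta\ell),\qquad \hat w'(\ell)=\frac\mu2\Big(\ell\,\delta\ell+\frac kI\,\delta N\Big).$$

The form of $\Lambda_o$ is $\hat v\hat v'+z\hat w\hat w'$. Altogether,

$$\Lambda_e=\frac I{4\Delta}\mathcal P+O(z),\qquad \Lambda_o=\frac{zI}{16}\mathcal Q+O(z^2).\tag{19}$$

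So $\Gamma$ is similar to $-\frac{z\Delta}4\mathcal P^{-1}\mathcal Q+O(z^2)$. By Section 3.1 and Hadamard's factorization theorem,

$$T=\sum_{j\ge1}T_jz^j,\qquad D=D_2z^2\prod_j\Big(1-\frac z{\beta_j}\Big),\qquad D_2>0,\qquad \operatorname{sign}(T_1^2-4D_2)=\operatorname{sign}M.\tag{20}$$

### 3.4. Positivity of the trace

**Lemma.** *If $M\ge0$, then $T_j>0$ for all $j\ge1$.*

*Proof.* Let $K_\pm\varphi$ be the solution of $(\partial_x^2-V_\pm)K_\pm\varphi=\varphi$ with zero Cauchy data at $0$:

$$K_-\varphi=f\int_0^x\frac{dt}{f^2}\int_0^tf\varphi,\qquad K_+\varphi=|f'|\int_0^x\frac{dt}{f'^2}\int_0^t|f'|\varphi.$$

Both operators preserve positivity on $[0,\ell]$. The function $\mu(h+kf/I)$ has value $1$ and derivative $0$ at $\ell$. Therefore, with integrals over $(0,\ell)$,

$$\begin{gathered}(K_-\varphi)(\ell)=\frac1\mu\int f\varphi,\qquad (K_-\varphi)'(\ell)=\mu\int\Big(h+\frac kIf\Big)\varphi,\\ (K_+\varphi)'(\ell)=\frac1\mu\int|f'|\varphi,\qquad \int|f'|K_-\varphi=\frac12\int(\ell-x)f\varphi.\end{gathered}\tag{21}$$

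Take two even solutions $(v_i,u_i)$ of (17) with the values $(1,2p_1)$ and $(0,1)$ at $0$. Take two odd solutions $(\hat v_i,\hat w_i)$ of (18) with the derivatives $(1,0)$ and $(-2p_1,1)$ at $0$. These bases are dual, so

$$T=\sum_{i=1,2}(v_i\hat v_i'+u_i\hat w_i')\big|_{x=\ell}.\tag{22}$$

Let upper indices denote Taylor coefficients in $z$. For $j\ge1$,

$$u^j=K_-v^{j-1},\qquad v^j=K_+u^j,\qquad \hat v^j=K_+\hat w^{j-1},\qquad \hat w^j=K_-\hat v^j.$$

Since $f''(0)=-p_1\sqrt I$, the initial terms are

$$(v_1^0,u_1^0)=(\delta f,\ \delta\omega f),\qquad (v_2^0,u_2^0)=\frac{(K_+f,\ f)}{\sqrt I},$$

$$(\hat v_1^0,\hat w_1^0)=\frac{(|f'|,\ K_-|f'|)}{p_1\sqrt I},\qquad (\hat v_2^0,\hat w_2^0)=\frac{(2f',\ xf)}{\sqrt I}.$$

Here $\delta$ is the variation with $\delta E=0$ and $\delta f(0)=1$.

Varying (3) gives $(v_1^0/f')'=\delta\omega f^2/(2f'^2)>0$. So $v_1^0$ changes sign at most once, from plus to minus. Also $\int_0^\ell fv_1^0=\delta N/2>0$. Hence $\int_0^xfv_1^0\ge0$ for all $x$, and $u_1^1\ge0$.

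By induction, all coefficient functions except $v_1^0$ and $\hat v_2^0$ are nonnegative. We also have $(\hat v_i^0)'(\ell)=0$. By (21), the only factors in the expansion of (22) that can be negative are

$$v_1^0(\ell)=\mu\,\delta\ell,\qquad (\hat w_2^0)'(\ell)=-\frac{\ell\mu}{\sqrt I}.$$

Each occurs in one term of $T_j$. We pair each of these two terms with a different nonnegative term.

For the first, put $\varphi=\hat v_1^{j-1}\ge0$, so that $\hat w_1^{j-1}=K_-\varphi$. By (21) and (13),

$$v_1^0(\hat v_1^j)'+u_1^1(\hat w_1^{j-1})'\Big|_\ell\ \ge\ \frac12\int\Big[(\ell-x)\delta\ell+\frac kI\delta N\Big]f\varphi\,dx\ \ge\ 0.$$

For the second, put $\varphi=u_2^{j-1}$ and $m(x)=\int_0^x|f'|\varphi$. Then $v_2^{j-1}=K_+\varphi$, and

$$v_2^{j-1}(\ell)=\mu\int\frac m{f'^2},\qquad u_2^j(\ell)=\frac1{2\mu}\int\frac{f^2m}{f'^2},\qquad (\hat v_2^1)'(\ell)=\frac N{2\mu\sqrt I}.$$

Therefore

$$u_2^j(\hat w_2^0)'+v_2^{j-1}(\hat v_2^1)'\Big|_\ell=\frac1{2\sqrt I}\int(N-\ell f^2)\,\frac m{I-f^2}\,\frac{dx}p.\tag{23}$$

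The ratio $\varphi/f$ is nondecreasing, and positive for $x>0$. The ratio $2m/(I-f^2)$ is its mean over $(0,x)$ with weight $f|f'|$, so it has the same properties. The factor $1/p$ strictly increases with $x$. The factor $N-\ell f^2$ increases and has zero integral. Hence (23) is positive. ∎

### 3.5. Proof of Theorem 1

Let $M<0$. As $y\to0$, the function $y^{-2}F(y,y\zeta)$ tends locally uniformly to $1-T_1\zeta+D_2\zeta^2$. By (20) this polynomial has nonreal roots. By Hurwitz's theorem $F(y,\cdot)$ has nonreal zeros for small $y>0$, and the wave is unstable.

Let $M\ge0$. By the Lemma and (20), on the line $y=T_1z/2$ we have

$$F<\Big(D_2-\frac{T_1^2}4\Big)z^2\le0\qquad(0<z\le\beta_1).$$

For small $z$ on this line, (16) and (19) give $\det\Lambda>0$, because $\det\mathcal P<0$. By (12) and (19), $\Lambda$ is positive on the direction $(1,\eta_-)$. So $\Lambda$ is positive definite. Hence $\operatorname{ind}=1$ along the line as long as $y\le1$ and $z\le\beta_1$.

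The line reaches $y=1$ before $z=\beta_1$. Otherwise we could continue along $z=\beta_1$ towards $y=0$, with $F=y(y-T(\beta_1))<0$. This would give $\operatorname{ind}(y,\beta_1)=1$ for small $y>0$. But at $y=0$ the form of $\mathbb L$ is negative on the even vector $(f,0)$, and also on the odd vector $(f',-\epsilon f')$ for small $\epsilon>0$. So $\operatorname{ind}(y,\beta_1)\ge2$ for small $y$, a contradiction.

Thus, for each $y\in(0,1]$, the operator $\mathbb L$ at $z_*=2y/T_1$ is invertible and has index one. Its form is congruent to that of $\mathrm{diag}(L_+-z_*L_-^{-1},\,L_-)$, and $L_-$ already has index one. Therefore

$$L_+-z_*L_-^{-1}>0.\tag{24}$$

A Bloch solution of (5) satisfies $L_+v=zL_-^{-1}v$ with $v\ne0$. By (24), $(z-z_*)(L_-^{-1}v,v)>0$, so $z$ is real.

Suppose that $z<0$. Then $(L_-^{-1}v,v)<0$ and $(L_+v,v)>0$. The $L_-^{-1}$-orthogonal complement of $v$ is also $L_+$-orthogonal to $v$. On it $L_-^{-1}\ge0$, because $L_-^{-1}$ has index one. So $L_+\ge0$ there by (24). Then $L_+\ge0$ on the whole space, contrary to Section 3.2.

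Hence $z\ge0$ for $y\in(0,1]$. The case $y=0$ was settled in Section 3.2. ∎

## 4. Analytical threshold

Now let $g=\rho/(1+\rho)$, so that $\chi=I/[(1+I)(1+Is)]$. Introduce

$$\tan\vartheta=\sqrt{1+I}\,\tan\theta,\qquad \sigma=\sin^2\vartheta=\frac{(1+I)s}{1+Is},\qquad H=\frac{(1+I)^2}I\,p.$$

Then $\chi\,d\theta=I(1+I)^{-3/2}d\vartheta$ and $s\chi/p=\sigma/H$. With $Z=1+I(1-\sigma)$, formula (4) becomes

$$p=1-\omega-\frac{Z\ln Z}{(1+I)(Z-1)}.$$

Differentiation gives

$$H_\sigma=(1+I)\int_0^1\frac{\tau\,d\tau}{1+\tau I(1-\sigma)},\tag{25}$$

$$b:=\frac{(1-s)p_s}\chi=(1-\sigma)H_\sigma=\frac{1+I}I\int_0^1\Big(1-\frac1{1+\tau I(1-\sigma)}\Big)d\tau.\tag{26}$$

All integrals in $\vartheta$ are over $(0,\pi/2)$. The mean of $(1+a\cos^2\vartheta)^{-1}$ is $(1+a)^{-1/2}$, so

$$\frac2\pi\int(2b-1)\,d\vartheta=\frac{2(1+I)}{(1+\sqrt{1+I})^2}-1.\tag{27}$$

This is negative for $I<I_*$ and nonnegative for $I\ge I_*$.

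Put $b_0=b|_{\sigma=0}$. Direct integration gives $b_\sigma(0)=b_0-1$, so $H_{\sigma\sigma}(0)=2b_0-1$. By (25), $b_0$ strictly increases with $I$, starting from $1/2$. At $I=I_*$,

$$b_0=\tfrac12\big(1+\sqrt2-\ln(1+\sqrt2)\big)>0.76.$$

### 4.1. Proof of Theorem 2(a)

It suffices to prove $AC>B^2$, since then $M>0$. By the Cauchy–Schwarz inequality, $B^2\le C\langle s\chi^2/(2p-s\chi)\rangle$. So it is enough to show that

$$J=\int\Big(2b-1-\frac\sigma{2H-\sigma}\Big)H^{-3/2}d\vartheta>0.\tag{28}$$

We use the following rule twice. Suppose that $\varphi\ge0$ before a point $\vartheta_0$, that $\varphi\le0$ after it, and that $W$ is decreasing. Then $\int\varphi W\ge W(\vartheta_0)\int\varphi$.

*Step 1.* The Cauchy–Schwarz inequality in (25) gives $b_0^2\le H_\sigma\,(b_0-(2b_0-1)\sigma)$. Since $b_0>3/4$, a comparison of linear functions at $\sigma=0$ and $\sigma=1$ yields $1/H_\sigma\le\frac43-\frac89\sigma$. Thus

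$$H_\sigma\ge\frac34,\qquad b\ge\frac{9(1-\sigma)}{4(3-2\sigma)}.\tag{29}$$

*Step 2.* Put $\kappa_*=2b_0-1+(2b_0-\frac43)\sigma$. Since $b_0>0.76$, we have $\kappa_*\ge\kappa:=\frac12+\frac\sigma5$. Also

$$\frac d{d\vartheta}(\kappa_*\sin\vartheta\cos\vartheta)=2b_0-1+2(b_0-1)\sigma-4\big(2b_0-\tfrac43\big)\sigma^2.$$

By (26), all Taylor coefficients of $b$ in $\sigma$ after the constant one are negative. Hence $2b-1-\frac d{d\vartheta}(\kappa_*\sin\vartheta\cos\vartheta)$ is $\sigma^2$ times a decreasing function. Its integral is nonnegative by (27). The rule and an integration by parts give

$$\int(2b-1)H^{-3/2}d\vartheta\ge3\int\kappa_*b\,\sigma H^{-5/2}d\vartheta\ge3\int\kappa b\,\sigma H^{-5/2}d\vartheta.$$

With $W=H^{-3/2}/(2H-\sigma)>0$, this means

$$J\ge\int\sigma\Big(6\kappa b-1-\frac{3\kappa b\sigma}H\Big)W\,d\vartheta.\tag{30}$$

*Step 3.* By (29),

$$-\frac{W_\sigma}W=\frac{3H_\sigma}{2H}+\frac{2H_\sigma-1}{2H-\sigma}\ge\frac{5H_\sigma-1}{2H}\ge\frac{11}6\,\frac{H_\sigma}H.$$

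In particular, $W$ decreases. We have $\frac d{d\vartheta}(\kappa\sin^3\vartheta\cos\vartheta)=\sigma(\frac32-\sigma-\frac65\sigma^2)$, so integration by parts gives

$$\int\sigma\Big(\frac32-\sigma-\frac65\sigma^2\Big)W\,d\vartheta=-2\int\kappa\sigma^2(1-\sigma)W_\sigma\,d\vartheta\ge\frac{11}3\int\frac{\kappa b\sigma^2}HW\,d\vartheta.$$

Substituting this and (29) in (30), we obtain $J\ge\int\sigma\varphi W\,d\vartheta$, where

$$\varphi=\frac{27}{20}\Big(3+\sigma-\frac4{3-2\sigma}\Big)-1-\frac9{11}\Big(\frac32-\sigma-\frac65\sigma^2\Big)=\frac{15+629\sigma-306\sigma^2-432\sigma^3}{220(3-2\sigma)}.$$

By Descartes' rule the numerator has one positive root, where it passes from plus to minus. The last bracket of the middle expression, multiplied by $\sigma$, has zero integral. The mean of $(3-2\sigma)^{-1}$ is $1/\sqrt3$. Hence

$$\frac2\pi\int\sigma\varphi\,d\vartheta=\frac{27}{20}\Big(\frac{31}8-2\sqrt3\Big)-\frac12>0.05.$$

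The rule gives $J>0$. ∎

### 4.2. Proof of Theorem 2(b) and (c)

Fix $I<I_*$. The functions $\chi$ and $p_s$ do not depend on $\omega$.

Small periods correspond to $\omega\to-\infty$, where $p=|\omega|+O(1)$. By (27), $|\omega|^{3/2}A$ tends to a negative limit. Moreover $\eta_+$ is of exact order $|\omega|$, $B>0$, and $C=O(|\omega|^{-1/2})$. Hence $M\to-\infty$.

Large periods correspond to $\epsilon=p(0)\to0$, where $p$ is comparable to $\epsilon+\theta^2$. At $s=0$ the function $2(1-s)p_s-\chi$ equals $\chi(0)(2b_0-1)>0$. So $A$ is positive and of exact order $1/\epsilon$, while $B=O(|\ln\epsilon|)$. Since $g$ is strictly concave, $C\ge\langle s^2(2p_s-\chi)\rangle$ stays bounded away from zero. Hence $AC>B^2$ and $M>0$. This proves (b).

Finally, fix $\ell$ and let $I\to0$. Then $p\to(\pi/2\ell)^2$, $\chi=I+O(I^2)$ and $p_s=I/2+O(I^2)$. So $A\sim-Im_1$, $\eta_+$ is of exact order $1/I$, and $C=O(1)$. Again $M\to-\infty$, which proves (c). ∎

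## 5. Conclusion

For every increasing concave nonlinearity, the spectral stability of a cn wave on the whole line is decided by the sign of the single combination of quadratures (7). Every unstable cn wave is already unstable to long modulations.

For the NLS with saturation, all cn waves with $S\max|q|^2\ge2+2\sqrt2$ are stable, and no smaller constant has this property. At each fixed period weak waves are unstable and intense waves are stable. This proves the stabilization observed numerically in [4, 5].

Two questions remain open. Below the threshold intensity, formula (7) decides each wave, but we have not proved that stability changes only once as the period grows. Nonlinear stability on the line is not treated here.

## References

[1] D.S. Levko 2009 Application of the quadratures method to the NLS with saturation *arXiv preprint*

[2] G. Rowlands 1974 On the stability of solutions of the non-linear Schrödinger equation *J. Inst. Math. Appl.* **13** 367–377

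[3] B. Deconinck, B.L. Segal 2017 The stability spectrum for elliptic solutions to the focusing NLS equation *Physica D* **346** 1–19

[4] Y.V. Kartashov et al. 2003 Stabilization of one-dimensional periodic waves by saturation of the nonlinear response *Phys. Rev. E* **68** 065605(R)

[5] Y.V. Kartashov et al. 2005 Stable one-dimensional periodic waves in Kerr-type saturable and quadratic nonlinear media *Preprint* physics/0501075

[6] P. Kfoury, S. Le Coz 2024 Variational properties of space-periodic standing waves of nonlinear Schrödinger equations with general nonlinearities *Preprint* arXiv:2403.20068

[7] C. Audiard, L.M. Rodrigues 2021 About plane periodic waves of the nonlinear Schrödinger equations *Preprint* arXiv:2105.08341

[8] K.P. Leisman, J.C. Bronski, M.A. Johnson, R. Marangell 2019 Stability of traveling wave solutions of nonlinear dispersive equations of NLS type *Preprint* arXiv:1910.05392

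[9] J.C. Bronski, Z. Rapti 2005 Modulational instability for nonlinear Schrödinger equations with a periodic potential *Preprint* nlin/0504052

[10] M.I. Weinstein 1985 Modulational stability of ground states of nonlinear Schrödinger equations *SIAM J. Math. Anal.* **16** 472–491

[11] M.S.P. Eastham 1973 *The Spectral Theory of Periodic Differential Equations* (Edinburgh: Scottish Academic Press)

[12] M. Haragus, T. Kapitula 2008 On the spectra of periodic waves for infinite-dimensional Hamiltonian systems *Physica D* **237** 2649–2671
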